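\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[centering,textwidth=15cm,textheight=22cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CutP}{\textnormal{\textsc{Cut}}}
\newcommand{\Bond}{\textnormal{\textsc{Bond}}}

\title{On Non-Interleaved Cycle Facets\\ of the Bond Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bond of a graph is a cut with two connected sides, and the incidence vectors
of the bonds are the vertices of the bond polytope. The main facet theorem of
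Chimani, Juhnke-Kubitzke, and Nover says that in a $3$-connected graph each
non-interleaved cycle $C$ yields a facet $\sum_{e\in E(C)}x_e\leq 2$ of this
polytope.

We give a short proof of this theorem. One application of Menger's theorem shows
that each nonempty bond avoiding $C$ is a signed sum of six bonds meeting $C$,
and the theorem follows at once. The argument also covers some graphs that are
not $3$-connected. In addition, we derive the linear description of bond
polytopes of $3$-connected planar $(K_5-e)$-minor free graphs without using a
computer.
\end{abstract}

\section{Introduction}

The maximum bond problem is the variant of the maximum cut problem in which each
side of the cut has to induce a connected subgraph. This requirement makes the
problem NP-hard already on planar graphs~\cite{HV}. For its approximability and
parameterized complexity, see Duarte et al.~\cite{Duarte}.

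The associated polytope is the \emph{bond polytope} $\Bond(G)$, a subpolytope of
the cut polytope $\CutP(G)$ studied by Barahona and Mahjoub~\cite{BM}. Borne et
al.~\cite{Borne} described it for series-parallel graphs. For planar graphs,
duality links it to the cycle polytope, which Coullard and Pulleyblank~\cite{CP}
described for Halin graphs.

Chimani, Juhnke-Kubitzke, and Nover~\cite{CJN} investigated $\Bond(G)$ for
general graphs. Their central polyhedral result, which we call the \emph{facet
theorem}, is that
\[
  \sum_{e\in E(C)}x_e\leq 2
\]
is facet-defining whenever $G$ is $3$-connected and $C$ is a non-interleaved
cycle \cite[Theorem~6.5]{CJN}. For $3$-connected planar $(K_5-e)$-minor free
graphs, they showed that all other facets contain the origin. They also solved
the maximum bond problem in linear time on all $(K_5-e)$-minor free graphs.
Kolman and Tiwary~\cite{KT} have since simplified that algorithm and found
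extended formulations of linear size for these graphs. We are not aware of any
earlier simplification of the proof of the facet theorem.

\paragraph{Our contribution and organization of this paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:facet} contains our
main contribution, a short proof of the facet theorem in full generality. The
only result it quotes is Menger's theorem.

Section~\ref{sec:K5e} is a supplement on the linear description mentioned above.
In~\cite{CJN}, this description is proved for wheels and checked by computation
for the prism. We give one argument for both. Algorithms are not considered
here.

\paragraph{A note on the original proof.}
The proof in~\cite{CJN} determines the coefficients of a dominating inequality
edge by edge, using a criterion from~\cite{BM}. For each edge $pq$ outside $C$,
this requires a set $S$ such that $S$, $S\cup\{p\}$, $S\cup\{q\}$, and
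$S\cup\{p,q\}$ all define bonds with two edges in~$C$. Constructing $S$
\cite[Lemma~6.4]{CJN} is the bulk of the work. It distinguishes whether $pq$
touches $C$ and, if not, obtains four paths with prescribed disjointness by a
nested case analysis of reroutings. The edges of $C$ need a further argument,
and the dimension of $\Bond(G)$ is deduced from results on $\CutP(G)$.

We do not construct such a set. Instead, we start from an arbitrary bond that
avoids $C$ and split the side containing $C$ into three parts. Any three paths
supplied by Menger's theorem will do, so nothing has to be rerouted. All edges
are treated alike, and the dimension of $\Bond(G)$ comes out as a by-product.

Our two ingredients are classical. Attaching three paths to a cycle is the usual
way to find a $K_4$-minor in a $3$-connected graph. Equation~\eqref{eq:six} is a
form of the inclusion--exclusion identity for cut functions, see,
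e.g.,~\cite{Cun}. What we add is the observation that together they prove the
facet theorem.

\section{Preliminaries}\label{sec:prelim}

We follow the conventions of~\cite{CJN}. Basic facts on graphs can be found
in~\cite{Diestel}.

\paragraph{Graphs.}
All graphs are finite, simple, and undirected. Let $G=(V,E)$ be connected. A set
$S\subseteq V$ is \emph{connected} if it is empty or the induced subgraph $G[S]$
is connected. Two disjoint node sets are \emph{adjacent} if some edge joins
them. The graph $G$ is \emph{$3$-connected} if $|V|\geq4$ and it stays connected
after the deletion of any set of at most two nodes.

Let $C$ be a cycle and $s\notin V(C)$. A \emph{$3$-fan} from $s$ to $C$ consists
of three paths starting in $s$ such that any two share only $s$, and each meets
$C$ exactly in its last node. We use Menger's theorem in the following form.

\begin{prop}[Fan lemma, see {\cite[Section~3.3]{Diestel}}]\label{prop:fan}
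If $C$ is a cycle in a $3$-connected graph, then each node outside $C$ has a
$3$-fan to~$C$.
\end{prop}

\paragraph{Bond- and Cut Polytopes.}
For $S\subseteq V$, the \emph{cut} $\delta(S)$ consists of the edges with
exactly one end in $S$. It is a \emph{bond} if $S$ and $V\setminus S$ are
connected. In particular, the empty cut counts as a bond. A cut and a cycle
always share an even number of edges.

For $F\subseteq E$, let $x^F\in\{0,1\}^E$ be the incidence vector of $F$. The
polytopes $\CutP(G)$ and $\Bond(G)$ are the convex hulls of the incidence
vectors of all cuts and of all bonds, respectively. For $x\in\R^E$ we write
$x(F)=\sum_{e\in F}x_e$, and $x(C)=x(E(C))$ if $C$ is a cycle. An inequality
that is valid for a polytope $P$ is \emph{facet-defining} if the points of $P$
satisfying it with equality form a set of dimension $\dim P-1$. It is
\emph{homogeneous} if its right-hand side is~$0$.

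\section{Non-Interleaved Cycle Inequalities}\label{sec:facet}

In this section we prove the facet theorem. We begin with the cycles it is
about.

\begin{defi}[{\cite[Definition~6.1]{CJN}}]
A cycle $C$ in $G$ is \emph{interleaved} if $G-E(C)$ contains a
$v_1$--$v_3$-path and a $v_2$--$v_4$-path without common nodes, for some nodes
$v_1,v_2,v_3,v_4$ lying on $C$ in this cyclic order. If there are no such paths,
$C$ is \emph{non-interleaved}.
\end{defi}

Validity is the easy part. Here we use the idea of \cite[Lemma~6.2]{CJN}, and
choose shortest paths to make sure that they avoid $E(C)$.

\begin{lem}\label{lem:valid}
Let $C$ be a non-interleaved cycle in a connected graph $G$. Then each bond
contains either no edge or exactly two edges of $C$.
\end{lem}

\begin{proof}
Otherwise some bond $\delta(S)$ contains at least four edges of $C$, so the
subgraph of $C$ induced by $S\cap V(C)$ has at least two components. Let $P$ be
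shortest among all paths in $G[S]$ joining two different such components, and
let $v_1,v_3$ be its ends. Each of the two $v_1$--$v_3$-paths along $C$ contains
a node outside $S$. Let $Q$ be a shortest path in $G-S$ from one of these two
paths to the other.

The paths $P$ and $Q$ are disjoint, and their ends alternate around $C$. In
particular, neither is a single edge of $C$. By minimality, neither has an inner
node on $C$. So both lie in $G-E(C)$, and $C$ is interleaved, a contradiction.
\end{proof}

The next lemma turns a bond that avoids $C$ into a $K_4$-minor
(cf.~Figure~\ref{fig:K4}).

\begin{lem}\label{lem:K4}
Let $C$ be a cycle in a $3$-connected graph $G=(V,E)$, and let $\delta(S)$ be a
bond with $\emptyset\neq S\subseteq V\setminus V(C)$. Then $V\setminus S$ can be
partitioned into sets $A_1,A_2,A_3$, each containing a node of $C$, such that
$S,A_1,A_2,A_3$ are connected and pairwise adjacent.
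\end{lem}

\begin{proof}
Take a $3$-fan from any node of $S$ to $C$. For $i=1,2,3$, let $P_i$ be the part
of the $i$-th path strictly after its last node in $S$. Delete three edges of
$C$ so that it falls into paths $R_1,R_2,R_3$, where $R_i$ contains the last
node of $P_i$.

The sets $A_i=V(P_i)\cup V(R_i)$ are disjoint connected subsets of
$V\setminus S$. They are adjacent to $S$ via the fan, and to each other via the
three deleted edges. As long as they do not cover the connected graph $G-S$,
some uncovered node of $G-S$ has a neighbor in some $A_i$, and we add it to
that~$A_i$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
  \foreach \a/\i in {90/1,210/2,330/3}{
    \draw[gray!35,line width=10pt,line cap=round]
      ({\a-42}:1.9) arc[start angle={\a-42},end angle={\a+42},radius=1.9];
    \draw[gray!35,line width=10pt,line cap=round] (\a:1.05)--(\a:1.9);
    \node at (\a:2.5) {$A_{\i}$};
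  }
  \draw (0,0) circle[radius=1.9];
  \foreach \a in {90,210,330}{
    \draw (\a:0.5)--(\a:1.9);
    \fill (\a:1.05) circle[radius=2pt];
    \fill (\a:1.9) circle[radius=2pt];
    \fill ({\a-42}:1.9) circle[radius=2pt];
    \fill ({\a+42}:1.9) circle[radius=2pt];
  }
  \draw[fill=gray!15] (0,0) circle[radius=0.5];
  \node at (0,0) {$S$};
  \node at (30:2.25) {$C$};
\end{tikzpicture}
\caption{The sets from Lemma~\ref{lem:K4} before the remaining nodes are added.}
\label{fig:K4}
\end{figure}

\begin{thm}[Facet theorem]\label{thm:facet}
For each non-interleaved cycle $C$ in a $3$-connected graph $G=(V,E)$, the
inequality $x(C)\leq2$ is facet-defining for $\Bond(G)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:valid}, the inequality is valid, and all bonds meeting $E(C)$
satisfy it with equality. Let $L$ be the linear span of the incidence vectors of
these bonds. It suffices to show $L=\R^E$. Indeed, the face then contains $|E|$
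linearly independent points of the hyperplane $x(C)=2$, so it has dimension
$|E|-1$, while $\Bond(G)$ also contains the origin and has dimension~$|E|$.

We claim that $x^{\delta(S)}\in L$ for \emph{every} bond $\delta(S)$. This is
clear if $\delta(S)$ is empty or meets $E(C)$. Otherwise $C$ lies on one side,
say in $V\setminus S$, and Lemma~\ref{lem:K4} provides sets $A_1,A_2,A_3$. Any
union of some of the sets $S,A_1,A_2,A_3$ is connected, so $\delta(A_i)$ and
$\delta(A_i\cup S)$ are bonds. These six bonds meet $E(C)$, as they have nodes
of $C$ on both sides. The claim now follows from
\begin{equation}\label{eq:six}
  x^{\delta(S)}
  =\sum_{i=1}^{3}\Bigl(x^{\delta(A_i\cup S)}-x^{\delta(A_i)}\Bigr).
\end{equation}
To check~\eqref{eq:six}, note that on an edge between $S$ and $A_j$ the $j$-th
summand is $-1$ and the other two are $1$, while on an edge outside $\delta(S)$
each summand is~$0$.

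Finally, let $e=uv\in E$. Since $G$ is $3$-connected, the three cuts in
\begin{equation}\label{eq:unit}
  2x^{\{e\}}=x^{\delta(\{u\})}+x^{\delta(\{v\})}-x^{\delta(\{u,v\})}
\end{equation}
are bonds. Hence $L$ contains every unit vector, that is, $L=\R^E$.
\end{proof}

We end this section by noting that the proof needs less than $3$-connectivity.
The following statement includes, for instance, the case that $G$ itself is a
cycle, which is treated separately in \cite[Theorem~6.8]{CJN}.

\begin{cor}\label{cor:fan}
Let $C$ be a non-interleaved cycle in a connected graph $G$. If each node
outside $C$ has a $3$-fan to $C$, then $x(C)\leq2$ is facet-defining for
$\Bond(G)$.
\end{cor}

\begin{proof}
We used $3$-connectivity twice. In Lemma~\ref{lem:K4} it provided the fan, which
we now assume. In~\eqref{eq:unit} it ensured that the three cuts are bonds. But
every cut is a disjoint union of bonds \cite[Section~1.9]{Diestel}, so the three
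vectors lie in $L$ in any case.
\end{proof}

\section{\texorpdfstring{$\boldsymbol{(K_5-e)}$}{(K5-e)}-Minor Free Graphs}
\label{sec:K5e}

We now turn to the linear description from \cite[Theorem~8.2]{CJN}. Like the
original proof, ours builds on the following two results.

\begin{prop}[{\cite{Wagner}}]\label{prop:wagner}
The $3$-connected $(K_5-e)$-minor free graphs are the wheels, the triangular
prism, and $K_{3,3}$.
\end{prop}

\begin{prop}[{\cite[Section~3]{BM}}]\label{prop:BM}
If $G$ is planar, the facets of $\CutP(G)$ are given by $0\leq x_e\leq1$ for the
edges $e$ lying in no triangle, and by $x(F)-x(E(C)\setminus F)\leq|F|-1$ for
the induced cycles $C$ and the sets $F\subseteq E(C)$ of odd size.
\end{prop}

We will work in the planar dual. For an edge set $A$ and a node $w$, let
$d_A(w)$ be the number of edges of $A$ at $w$. Call $A$ \emph{even} if all these
degrees are even. The next lemma belongs to the polyhedral matching theory of
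Edmonds and Johnson~\cite{EJ}, and we do not claim it as new. We prove it by the
standard technique of exchanging edges along a trail.

\begin{lem}\label{lem:exchange}
Let $x$ be a convex combination of incidence vectors of even sets in a graph,
with $x(\delta(\{v\}))\leq2$ for each node $v$. Then $x$ is a convex combination
of incidence vectors of even sets of maximum degree at most~$2$.
\end{lem}

\begin{proof}
Among the convex combinations $x=\sum_A\lambda_Ax^A$ over even sets, choose one
minimizing $\sum_A\lambda_A\sum_w d_A(w)^2$. Suppose that $\lambda_A>0$ and
$d_A(v)\geq4$ for some $A$ and $v$. The weighted average of the degrees at $v$
is at most $2$, so there is an even set $B$ with $\lambda_B>0$ and $d_B(v)=0$.

At each node $w\neq v$, partition the incident edges of $A\triangle B$ into
pairs, forming as many pairs as possible from one edge of $A$ and one of $B$.
The other pairs at $w$ comprise exactly $|d_A(w)-d_B(w)|$ edges, all from the
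set with the larger degree at $w$. Leave $v$ along an edge of $A$ and follow the
pairs until the first return to $v$. This closed trail is an even set
$T\subseteq A\triangle B$. Thus $A'=A\triangle T$ and $B'=B\triangle T$ are
even, and $x^{A'}+x^{B'}=x^A+x^B$.

Consider a node at which $A$ and $B$ have degrees $\alpha\geq\beta$, in some
order. The new degrees are $\alpha-t$ and $\beta+t$ with
$0\leq t\leq\alpha-\beta$, so their sum of squares drops by
$2t(\alpha-\beta-t)\geq0$. At $v$ the drop is positive, since $t=2$ and
$\alpha-\beta\geq4$. Moving the weight $\min\{\lambda_A,\lambda_B\}$ from $A$ to
$A'$ and from $B$ to $B'$ therefore contradicts minimality.
\end{proof}

\begin{thm}\label{thm:description}
For each $3$-connected $(K_5-e)$-minor free graph $G\neq K_{3,3}$, the facets of
$\Bond(G)$ are given by
\begin{align*}
  x_e&\geq0 &&\text{for the edges $e$ lying in no triangle,}\\
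  x_e-x(E(C)\setminus\{e\})&\leq0
     &&\text{for the induced cycles $C$ and all $e\in E(C)$,}\\
  x(C)&\leq2 &&\text{for the non-interleaved cycles $C$.}
\end{align*}
\end{thm}

\begin{proof}
Since cuts are disjoint unions of bonds, $\CutP(G)$ and $\Bond(G)$ generate the
same cone at the origin and have the same homogeneous facets. So all listed
inequalities are facet-defining, by Proposition~\ref{prop:BM} and
Theorem~\ref{thm:facet}. It remains to show that each solution $x$ of the system
lies in $\Bond(G)$.

By Proposition~\ref{prop:wagner}, $G$ is a wheel or the prism. The induced
cycles of these plane graphs are exactly their face boundaries, which are
non-interleaved by planarity. Hence $x(C)\leq2$ for each induced cycle $C$.
Adding the homogeneous inequality for $C$ and $e\in E(C)$ gives $x_e\leq1$. If
$e$ lies in a triangle, the homogeneous inequalities for the other two edges of
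the triangle sum to $x_e\geq0$. Thus $x\in[0,1]^E$, and for each induced cycle
$C$ and $F\subseteq E(C)$ with $|F|\geq3$ we obtain
\[
  x(F)-x(E(C)\setminus F)\leq x(C)\leq2\leq|F|-1 .
\]
By Proposition~\ref{prop:BM}, we have $x\in\CutP(G)$.

Planar duality turns the cuts of $G$ into the even sets of the dual $G^*$, the
nonempty bonds into the cycles of $G^*$, and the face boundaries into the cuts
$\delta(\{v\})$ of $G^*$ \cite[Section~4.6]{Diestel}. By
Lemma~\ref{lem:exchange}, applied in $G^*$, the point $x$ is a convex
combination of incidence vectors of unions of node-disjoint cycles of $G^*$. But
$G^*$ is a wheel or $K_5-e$, and neither has two node-disjoint cycles. So each
of these unions is empty or a single cycle, and hence a bond of~$G$.
\end{proof}

In~\cite{CJN} the triangle $K_3$ is listed as well. All its cuts are bonds, so
there the statement is just Proposition~\ref{prop:BM}.

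\section{Conclusion}

We have seen that the facet theorem rests on one fact: in a $3$-connected graph,
the bonds meeting any fixed cycle span $\R^E$. The cycle has to be
non-interleaved only to put these bonds on a common face.

The fan condition in Corollary~\ref{cor:fan} is not necessary. Subdividing an
edge outside $C$ destroys it, but preserves the facet by
\cite[Theorem~4.4]{CJN}. This leaves the following question.

\begin{question}
Which non-interleaved cycles of a $2$-connected graph $G$ yield facets of
$\Bond(G)$?
\end{question}

{\footnotesize
\begin{thebibliography}{DEH{$^+$}21}

\bibitem[BFG{$^+$}15]{Borne}
S.~Borne, P.~Fouilhoux, R.~Grappe, M.~Lacroix, and P.~Pesneau.
Circuit and bond polytopes on series-parallel graphs.
\emph{Discrete Optimization} 17, 2015.

\bibitem[BM86]{BM}
F.~Barahona and A.~R.~Mahjoub.
On the cut polytope.
\emph{Mathematical Programming} 36, 1986.

\bibitem[CJN20]{CJN}
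M.~Chimani, M.~Juhnke-Kubitzke, and A.~Nover.
On the bond polytope.
arXiv:2012.06288, 2020. Published in \emph{Advances in Geometry} 23, 2023.
Our numbering and comparisons refer to the arXiv version.

\bibitem[CP89]{CP}
C.~R.~Coullard and W.~R.~Pulleyblank.
On cycle cones and polyhedra.
\emph{Linear Algebra and its Applications} 114/115, 1989.

\bibitem[Cun85]{Cun}
W.~H.~Cunningham.
Minimum cuts, modular functions, and matroid polyhedra.
\emph{Networks} 15, 1985.

\bibitem[DEH{$^+$}21]{Duarte}
G.~L.~Duarte, H.~Eto, T.~Hanaka, Y.~Kobayashi, Y.~Kobayashi, D.~Lokshtanov,
L.~L.~C.~Pedrosa, R.~C.~S.~Schouery, and U.~S.~Souza.
Computing the largest bond and the maximum connected cut of a graph.
\emph{Algorithmica} 83, 2021.

\bibitem[Die17]{Diestel}
R.~Diestel.
\emph{Graph Theory}. 5th edition, Springer, 2017.

\bibitem[EJ73]{EJ}
J.~Edmonds and E.~L.~Johnson.
Matching, Euler tours and the Chinese postman.
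\emph{Mathematical Programming} 5, 1973.

\bibitem[HV91]{HV}
D.~J.~Haglin and S.~M.~Venkatesan.
Approximation and intractability results for the maximum cut problem and its
variants.
\emph{IEEE Transactions on Computers} 40, 1991.

\bibitem[KT26]{KT}
P.~Kolman and H.~R.~Tiwary.
Bond polytope under vertex- and edge-sums.
arXiv:2601.11119, 2026.

\bibitem[Wag60]{Wagner}
K.~Wagner.
Bemerkungen zu Hadwigers Vermutung.
\emph{Mathematische Annalen} 141, 1960.

\end{thebibliography}
}

\end{document}
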